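\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mbar}{\overline{\operatorname{M}}_{0,n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\vka}{{\vec{\kappa}}}
\newcommand{\vla}{{\vec{\lambda}}}
\newcommand{\vmu}{{\vec{\mu}}}
\newcommand{\vnu}{{\vec{\nu}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nonvanishing via determinants]{Nonvanishing of conformal blocks divisors via determinants}
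\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belkale, Gibney and Mukhopadhyay that decides whether a type A conformal blocks divisor on $\Mbar$ is nonzero when its level is both the critical and the theta level. The skew Cauchy formula takes the place of generalized theta functions and the quantum Horn theorem. Separately, we obtain their more general sufficient condition from the same construction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\frg$ be a simple Lie algebra, $\ell$ a positive integer, and $\vla$ an $n$-tuple of dominant integral weights of level at most $\ell$. The associated vector bundle of conformal blocks $\VV_{\frg,\vla,\ell}$ on $\Mbar$ \cite{TUY} is a quotient of the constant bundle whose fiber is the space of coinvariants \cite[Lemma 2.5 and its proof]{Fakh}:
\begin{equation}\label{surj}
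A_{\frg,\vla}\times\Mbar\twoheadrightarrow \VV_{\frg,\vla,\ell},
\qquad A_{\frg,\vla}=(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n})_{\frg}.
\end{equation}
It therefore maps $\Mbar$ to a Grassmannian, and the Pl\"ucker class pulls back to the conformal blocks divisor $\DD_{\frg,\vla,\ell}=c_1(\VV_{\frg,\vla,\ell})$.

Belkale, Gibney and Mukhopadhyay asked which of these divisors are nonzero \cite[Question 1.1]{BGM}. Their main theorem gives the answer in type A when $\ell$ equals both the critical and the theta level. Its proof uses moduli stacks of parabolic bundles and the quantum Horn theorem. We show that it comes down to the fact that a product of two nonzero polynomials is nonzero.

\medskip
\emph{Overview:}
\begin{enumerate}
\item In Section \ref{products} we write coinvariants as polynomials, in such a way that merging the rows of Young diagrams becomes multiplication.
\smallskip
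\item In Section \ref{mainproof} we deduce the main theorem (Theorem \ref{main}) by computing the kernel of \eqref{surj}. The proof is complete at that point.
\smallskip
\item In \cite{BGM}, one half of the main theorem is derived from a more general sufficient condition (Theorem \ref{general}). We do not need it, but in Section \ref{generalproof} we prove it too, with the same polynomials.
\end{enumerate}

\subsubsection{Notation}
We work over $\CC$. A Young diagram $\lambda=(\lambda^{(1)}\ge\dots\ge\lambda^{(m)}\ge0)$ has $|\lambda|$ boxes and transpose $\lambda^T$. It gives an irreducible representation $V_\lambda=V_\lambda(E)$ of $\GL(E)$, where $\dim E=m$. It lies in $P_\ell(\sL_m)$ if $\lambda^{(1)}-\lambda^{(m)}\le\ell$, and it is normalized if $\lambda^{(m)}=0$. The critical and theta levels \cite{BGMA} of a tuple of normalized diagrams are
$$c(\sL_m,\vla)=-1+\frac1m\sum_{i=1}^n|\lambda_i|,\qquad
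\theta(\sL_m,\vla)=-1+\frac12\sum_{i=1}^n\lambda_i^{(1)},$$
the first being defined when it is an integer. For other diagrams, one first deletes all columns of height $m$. For $m\le1$ we take the space of coinvariants to be $\CC$ and the bundle of conformal blocks to be trivial of rank one.

\subsection{Nonvanishing when the critical and theta levels agree}
The criterion is stated in terms of two bundles for smaller Lie algebras.

\begin{definition}\label{aux}
(Auxiliary bundles \cite{BGM}) Let $\vla\in P_\ell(\sL_{r+1})^n$ be normalized, and select two of the $r+1$ rows of each $\lambda_i$. Let $\mu_i$ consist of the selected rows and $\nu_i$ of the others. The auxiliary bundles for this selection are $\VV_{\sL_2,\vmu,\ell}$ and $\VV_{\sL_{r-1},\vnu,\ell}$.
\end{definition}

\begin{theorem}\label{main}
Let $\vla\in P_\ell(\sL_{r+1})^n$ be normalized, with $r\ge1$ and $n\ge4$, and select the first and last rows of each $\lambda_i$. Suppose that
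\begin{enumerate}
\item $\ell=c(\sL_{r+1},\vla)=\theta(\sL_{r+1},\vla)$; and
\item $\rk\VV_{\sL_2,\vmu,\ell}>0$.
\end{enumerate}
If $r\le2$, then $\DD_{\sL_{r+1},\vla,\ell}\ne0$. If $r\ge3$, then
$$\DD_{\sL_{r+1},\vla,\ell}\ne0\iff\rk\VV_{\sL_{r-1},\vnu,\ell}>0.$$
\end{theorem}

This is \cite[Theorem 1.6]{BGM}, without the hypothesis that the $\lambda_i$ be nonzero. Our proof also determines the class:
\begin{equation}\label{class}
\DD_{\sL_{r+1},\vla,\ell}=\dim A_{\sL_{r-1},\vnu}\cdot\DD_{\sL_2,\vmu,\ell}.
\end{equation}

\subsection{A sufficient condition at other levels}
The general criterion \cite[Theorem 3.9]{BGM} allows any selection of rows.

\begin{theorem}\label{general}
Let $r\ge2$, and let $\vla$, $\vmu$, $\vnu$ be as in Definition \ref{aux}. Suppose that
\begin{enumerate}
\item[(a)] $\sum_i|\mu_i|=2\delta$ and $\sum_i|\nu_i|=(r-1)\delta$ for some integer $\delta$;
\item[(b)] $\ell\le c(\sL_2,\vmu)$ and $\rk\VV_{\sL_2,\vmu,\ell}>0$; and
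\item[(c)] $\rk\VV_{\sL_{r-1},\vnu,\ell}>0$ (automatic for $r=2$).
\end{enumerate}
Then $\DD_{\sL_{r+1},\vla,\ell}\ne0$.
\end{theorem}

\subsection{A note on methods and earlier work}
The proof of Theorem \ref{main} uses the surjection \eqref{surj}, the standard formula \eqref{fiber} for its kernel, and the skew Cauchy formula \eqref{cauchy}. From \cite[Section 3]{BGM} we take, and prove again, the restriction to $\sL_2\oplus\sL_{r-1}$, Lemma \ref{sl2}, and the use of an extreme eigenspace of the highest coroot to obtain vanishing. Nonvanishing is proved there by a separate argument, resting on Pauly's identification of conformal blocks with generalized theta functions \cite{Pauly} and on Belkale's quantum Horn theorem \cite{Horn}. Our observation is that the extreme eigenspace gives nonvanishing as well, once one knows a classical fact about coinvariants (Proposition \ref{domain}).

That fact is a transposed form of the multiplication of invariants used in \cite[Section 2]{BGM}. The determinants behind it are familiar in invariant theory \cite{DW,Inv,HTW}. Chen, Gibney, Heller, Kalashnikov, Larson and Xu \cite{CGH} prove an identity of the same kind as \eqref{class} for the transposed diagrams, using Witten's dictionary and quantum Schubert calculus. Critical level symmetry \cite[Proposition 1.6]{BGMA} exchanges their setting with ours, so we do not claim \eqref{class} as new.

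For Theorem \ref{general} we need to know that certain determinants span the conformal blocks (Proposition \ref{span}). This is a form of the level-rank duality of Nakanishi and Tsuchiya \cite{NT} (see also \cite{Oud}). We prove it by a finite dimensional version of their method of free fermions, the KZ equation and factorization. A spanning theorem for vector representations, parallel to Step II of that proof, is due to Rim\'anyi and Varchenko \cite{RV}.

\section{Products of coinvariants}\label{products}

In this section we define a product on coinvariants and show that it has no zero divisors.

\subsection{Generalities}\label{generalities}
Let $\dim E=m\ge1$ and $\vka\in P_\ell(\sL_m)^n$. Put $W_\vka=\bigotimes_iV_{\kappa_i}$, and write $A_\vka$, $\VV_\vka$, $\DD_\vka$, suppressing the Lie algebra and the level. Let $\KK_\vka$ be the kernel of \eqref{surj}. It is a subbundle, and $\DD_\vka=-c_1(\KK_\vka)$. By \cite[Proposition 4.1]{Beau} and \cite[Section 1.1]{FSV}, its fiber at a tuple $z=(z_1,\dots,z_n)$ of distinct points of $\CC$ is
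\begin{equation}\label{fiber}
K_\vka(z)=\text{image of }T_z^{\ell+1}W_\vka\text{ in }A_\vka,\qquad T_z=\sum_iz_ie^{(i)}.
\end{equation}
Here $e^{(i)}$ is a highest root vector $e$ acting on the $i$th factor ($e=0$ if $m=1$). Any nilpotent $e$ of rank one gives the same subspace, since these are conjugate under $\SL(E)$, which acts trivially on $A_\vka$.

If $K_\vka(z)$ is independent of $z$, then the map from $\Mbar$ to the Grassmannian is constant and $\DD_\vka=0$. Otherwise $\DD_\vka$ has positive degree on some curve.

\subsection{Coinvariants as polynomials}
For finite dimensional vector spaces $E$ and $U$, the skew Cauchy formula \cite[Theorem 4.1.1]{Howe} is the decomposition
\begin{equation}\label{cauchy}
\Lambda(E\otimes U)=\bigoplus_\kappa V_\kappa(E)\otimes V_{\kappa^T}(U)
\end{equation}
under $\GL(E)\times\GL(U)$, where $\kappa$ has at most $\dim E$ rows and at most $\dim U$ columns.

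Take $U=\CC^\ell$, and suppose that each $\kappa_i$ fits in an $m\times\ell$ rectangle. By \eqref{cauchy} we may, and do, identify $W_\vka$ with the space of highest weight vectors of weight $(\kappa_1^T,\dots,\kappa_n^T)$ for $\GL(U)^n$ in
$$\Lambda(E\otimes U)^{\otimes n}=\Lambda(E\otimes U^n),\qquad U^n=U\oplus\dots\oplus U.$$

Suppose that $\sum|\kappa_i|=m\delta$ for an integer $\delta$, and put $F=\CC^\delta$. Each $w\in\Lambda^{m\delta}(E\otimes U^n)$ defines a polynomial function of $f\in\operatorname{Hom}(U^n,F)$, a linear combination of the maximal minors of $1\otimes f$:
$$P_w(f)=\Lambda(1\otimes f)\,w\ \in\ \Lambda^{m\delta}(E\otimes F)\cong\CC.$$

\begin{lemma}\label{poly}
A vector $w\in W_\vka$ has zero class in $A_\vka$ if and only if $P_w=0$.
\end{lemma}

\begin{proof}
Since $\SL(E)$ acts trivially on $\Lambda^{m\delta}(E\otimes F)$, the map $w\mapsto P_w$ factors through the space $S$ of $\sL(E)$-coinvariants of $\Lambda^{m\delta}(E\otimes U^n)$. Apply \eqref{cauchy} to $E$ and $U^n$. Only the $m\times\delta$ rectangle contributes to $S$, so $S$ is irreducible under $\GL(U^n)$. The kernel of our map is stable under this group. It is not all of $S$, because $\delta\le n\ell$ and $\Lambda(1\otimes f)$ is onto whenever $f$ is. Hence the map is injective on $S$. By complete reducibility, $A_\vka$ is a subspace of $S$.
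\end{proof}

We may thus write $P_a$ for $a\in A_\vka$.

\subsection{Merging rows}
Let $\vla$, $\vmu$, $\vnu$ be as in Definition \ref{aux}, with $r\ge2$. Write $E=\CC^{r+1}=E'\oplus E''$ with $\dim E'=2$, and form $W_\vmu$ from $E'$ and $W_\vnu$ from $E''$. A product of highest weight vectors is killed by the raising operators, and $\mu_i^T+\nu_i^T=\lambda_i^T$. Therefore $W_\vmu\wedge W_\vnu\subseteq W_\vla$. This product is equivariant for $\sL(E')\oplus\sL(E'')$, so it descends to a bilinear map
$$A_\vmu\times A_\vnu\to A_\vla,\qquad (a,b)\mapsto ab.$$
A product of subspaces will mean the span of the products of their elements. Taking $e$ in $\sL(E')$, and then in $\sL(E'')$, we see from \eqref{fiber} that
\begin{equation}\label{ideal}
K_\vmu(z)\,A_\vnu\subseteq K_\vla(z)\qquad\text{and}\qquad A_\vmu\,K_\vnu(z)\subseteq K_\vla(z).
\end{equation}

\begin{proposition}\label{domain}
Suppose that $\sum|\mu_i|=2\delta$ and $\sum|\nu_i|=(r-1)\delta$ for an integer $\delta$. Then $P_{ab}=P_aP_b$ for all $a\in A_\vmu$ and $b\in A_\vnu$. In particular, if $a$ and $b$ are nonzero, then so is $ab$.
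\end{proposition}

\begin{proof}
The map $\Lambda(1\otimes f)$ is an algebra homomorphism, and the top exterior power of $E\otimes F$ is the product of those of $E'\otimes F$ and $E''\otimes F$ (we trivialize the three compatibly). The second assertion follows by Lemma \ref{poly}.
\end{proof}

\section{The kernel bundle: Proof of Theorem \ref{main}}\label{mainproof}

In this section we treat $\sL_2$ first, and then show that $\KK_\vla\cong\KK_\vmu\otimes A_\vnu$.

\subsection{The kernels for $\sL_2$}

\begin{lemma}\label{sl2}
(cf.\ \cite[Corollary 3.6]{BGM}) Let $\vmu\in P_\ell(\sL_2)^n$ with $\ell\le c(\sL_2,\vmu)$. As $z$ varies, the subspaces $K_\vmu(z)$ span $A_\vmu$.
\end{lemma}

\begin{proof}
Put $k=c(\sL_2,\vmu)+1\ge\ell+1$. The product $v=v_1\otimes\dots\otimes v_n$ of lowest weight vectors has weight $-2k$, and the class of $T_z^kv$ lies in $K_\vmu(z)$. The values of the polynomial $z\mapsto T_z^kv$ on a dense set span the same space as its coefficients. Up to nonzero scalars, these are the vectors $e^{p_1}v_1\otimes\dots\otimes e^{p_n}v_n$ with $\sum p_i=k$. They span the zero weight space of $W_\vmu$, which maps onto $A_\vmu$.
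\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $k=\ell+1$. Since $\mu_i=(\lambda_i^{(1)},0)$, hypothesis (1) says that
$$\sum|\mu_i|=\sum\lambda_i^{(1)}=2k,\qquad\sum|\nu_i|=(r-1)k.$$
Let $E'$ be spanned by the basis vectors $\epsilon_1$ and $\epsilon_{r+1}$ of $E$, and $E''$ by the others. Then $\sL(E')$ contains the highest root vector $e$ and its coroot $H=\operatorname{diag}(1,0,\dots,0,-1)$. The operator $T_z^k$ raises $H$-weights by $2k$, and vectors of nonzero $H$-weight vanish in the coinvariants. So for both $\vmu$ and $\vla$, only vectors of $H$-weight $-2k$ contribute to \eqref{fiber}.

\subsubsection{Step I: The bundle $\KK_\vmu$}
In $W_\vmu$, the vectors of $H$-weight $-2k$ are the multiples of the vector $v$ in the proof of Lemma \ref{sl2}. Hence $K_\vmu(z)$ is spanned by the class of $T_z^kv$. These subspaces span $A_\vmu$ by Lemma \ref{sl2}, while none of them equals $A_\vmu$ by hypothesis (2). So they vary with $z$. It follows that $\KK_\vmu$ is a line bundle and that $\DD_\vmu$ has positive degree on some curve. This settles the case $r=1$, and we now assume $r\ge2$.

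\subsubsection{Step II: The fibers of $\KK_\vla$}
Let $u_{i,1},\dots,u_{i,\ell}$ be the standard basis of the $i$th summand of $U^n$. Because of its weight for $\GL(U)^n$, a vector $w\in W_\vla$ involves only the $u_{i,j}$ with $j\le\lambda_i^{(1)}$, and there are $2k$ of these. If $w$ has $H$-weight $-2k$, then each of its monomials must contain all $2k$ factors $\epsilon_{r+1}\otimes u_{i,j}$ and no factor $\epsilon_1\otimes u_{i,j}$. The product of these $2k$ factors is $v$, up to a scalar. So $w=v\wedge w''$ for a unique $w''\in\Lambda(E''\otimes U^n)$. The raising operators of $\GL(U)^n$ kill $w$ and $v$, hence also $w''$, and comparing weights gives $w''\in W_\vnu$.

Thus the $H$-weight space of $W_\vla$ of weight $-2k$ is $v\wedge W_\vnu$. Since $T_z^k(v\wedge w'')=(T_z^kv)\wedge w''$, we obtain
\begin{equation}\label{kernel}
K_\vla(z)=K_\vmu(z)\,A_\vnu.
\end{equation}

\subsubsection{Step III: The class of the divisor}
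Consider the multiplication map from $\KK_\vmu\otimes A_\vnu$ to the constant bundle with fiber $A_\vla$. As $\KK_\vmu$ has rank one, Proposition \ref{domain} shows that this map is injective on every fiber over $\Mbar$. Its image is therefore a subbundle. By \eqref{kernel} it agrees with $\KK_\vla$ over the dense open set $\operatorname{M}_{0,n}$, and hence everywhere. Taking first Chern classes gives \eqref{class}.

If $r=2$, or if $\rk\VV_\vnu>0$, then $A_\vnu\ne0$, and so $\DD_\vla\ne0$ by Step I.

Conversely, suppose that $\rk\VV_\vnu=0$, so that $K_\vnu(z)=A_\vnu$. Then $K_\vla(z)$ contains $A_\vmu A_\vnu$ by \eqref{ideal}, and is contained in it by \eqref{kernel}. So $K_\vla(z)$ is independent of $z$, and $\DD_\vla=0$. \qed

\begin{remark}
The factor in \eqref{class} can exceed $\rk\VV_\vnu$. For $\vla=(\omega_2,\omega_2,\omega_2,\omega_2)$ and $\sL_4$ at level one, both auxiliary bundles are the line bundle $\VV_{\sL_2,\omega_1^4,1}$, and $\DD_{\sL_4,\omega_2^4,1}=2\,\DD_{\sL_2,\omega_1^4,1}$.
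\end{remark}

\section{Products of conformal blocks: Proof of Theorem \ref{general}}\label{generalproof}

In this section we refine Lemma \ref{poly}, by restricting $P_a$ to a family of maps $f$ that detects the image of $a$ in the conformal blocks.

\subsection{Conformal blocks as polynomials}
Let $E$, $\vka$ and $\delta$ be as in Lemma \ref{poly}. For $y\in U$ and $t\in\CC$, let $y(t)\in F$ consist of the first $\delta$ coordinates of the sequence $(y,ty,t^2y,\dots)$. Define
$$f_z:U^n\to F,\qquad f_z(y_1,\dots,y_n)=y_1(z_1)+\dots+y_n(z_n).$$

\begin{proposition}\label{span}
For general $z$, a class $a\in A_\vka$ lies in $K_\vka(z)$ if and only if $P_a(f_zg)=0$ for all $g\in\GL(U)^n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
Fix a general $z$. By (b) and (c) there are classes $a\in A_\vmu\setminus K_\vmu(z)$ and $b\in A_\vnu\setminus K_\vnu(z)$. By Propositions \ref{domain} and \ref{span}, the function $g\mapsto P_{ab}(f_zg)$ is a product of two nonzero polynomials, so $ab\notin K_\vla(z)$. But $ab$ lies in the sum of all the $K_\vla(z')$, by Lemma \ref{sl2} and \eqref{ideal}. So these subspaces vary, and $\DD_\vla\ne0$.
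\end{proof}

\subsection{Proof of Proposition \ref{span}}
Put $W'_\vka=\bigotimes_iV_{\kappa_i^T}(U)$. Then $W_\vka\otimes W'_\vka$ is a summand of $\Lambda^{m\delta}(E\otimes U^n)$, and we have a bilinear form
$$\Theta_z:W_\vka\times W'_\vka\to\CC,\qquad\Theta_z(w,w')=P_{w\otimes w'}(f_z).$$
The translates of a highest weight vector span $W'_\vka$. So we must show that, for general $z$, the left kernel of $\Theta_z$ is $\sL(E)W_\vka+T_z^{\ell+1}W_\vka$. Let $N(\vka)$ be the generic, hence maximal, rank of $\Theta_z$, and put $R(\vka)=\dim A_\vka/K_\vka(z)$. Step I gives one inclusion, and so $N\le R$. The other steps show that $N=R$.

We use the factorization theorem \cite{TUY} and the fusion rule for the vector representation $\square$ \cite{Gepner} in the following form. For $n\ge1$ and weights in $P_\ell(\sL_m)$,
\begin{equation}\label{pieri}
R(\square,\kappa_1,\dots,\kappa_n)=\sum_{\kappa^+}R(\kappa^+,\kappa_2,\dots,\kappa_n),
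\end{equation}
where $\kappa^+$ runs over the diagrams in $P_\ell(\sL_m)$ obtained by adding a box to $\kappa_1$. For $m=1$ both sides equal $1$.

\subsubsection{Step I: The determinants are conformal blocks}
We know that $\Theta_z$ kills $\sL(E)W_\vka$. Let $Z$ act by $z_i$ on the $i$th summand of $U^n$, so that $\exp(sT_z)=\Lambda(1+se\otimes Z)$. Let $\tau:F\to F$ shift coordinates $\ell$ places to the left, filling in with zeros. The vector $ty(t)-\tau y(t)$ is supported in the last $\ell$ coordinates, so $f_zZ-\tau f_z$ has rank at most $\ell$. Since $e^2=0$,
$$(1-se\otimes\tau)(1\otimes f_z)(1+se\otimes Z)=1\otimes f_z+se\otimes(f_zZ-\tau f_z).$$
The first factor on the left has determinant one, and the minors of the right side have degree at most $\ell$ in $s$. Hence $\Theta_z(\exp(sT_z)w,w')$ has degree at most $\ell$ in $s$, and $\Theta_z(T_z^{\ell+1}w,w')=0$.

\subsubsection{Step II: Single boxes}
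Suppose that all $\kappa_i=\square$. By \eqref{pieri}, $R(\vka)$ counts the chains that build the $m\times\delta$ rectangle one box at a time through diagrams in $P_\ell(\sL_m)$. Given such a chain, let its $i$th box lie in row $p_i$ and column $j_i$. A box added to $\kappa$ in the chain lies in a column $j$ with $\kappa^{(m)}<j\le\kappa^{(m)}+\ell$, so the residues of the $j_i$ modulo $\ell$ determine the chain. We attach to the chain the polynomial
$$\Theta_z(\epsilon_{p_1}\otimes\dots\otimes\epsilon_{p_n},\ y_1\otimes\dots\otimes y_n)=\pm\prod_{p=1}^m\det\big(y_i(z_i)\big)_{i:\,p_i=p}.$$
Order the monomials in the $z_i$ and the coordinates $y_{i,j}$ lexicographically, with
$$z_n>\dots>z_1>y_{1,1}>\dots>y_{1,\ell}>y_{2,1}>\dots>y_{n,\ell}.$$
The leading term of each determinant is its diagonal term. So the leading monomial of the product has $y$-part $\prod_iy_{i,j_i}$, with the second index read modulo $\ell$. These $y$-parts are distinct for distinct chains, so our polynomials are linearly independent over $\CC[z]$. Thus $N(\vka)=R(\vka)$.

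\subsubsection{Step III: The KZ equation}
Now consider a tuple $(\square,\kappa_1,\dots,\kappa_n)$ with $m\delta$ boxes in all, placed at $(t,z_1,\dots,z_n)$. Fix $z$, and write $\Theta_t$ for the form on $(E\otimes W_\vka)\times(U\otimes W'_\vka)$. Let $\Omega_i=\sum_{p,q}e_{qp}\otimes e_{pq}^{(i)}$ act on $E\otimes W_\vka$, where the $e_{pq}$ are the matrix units, and define $\Omega'_i$ on $U\otimes W'_\vka$ in the same way. We claim that
\begin{equation}\label{KZ}
(m+\ell)\,\frac{d}{dt}\Theta_t(\xi,\xi')=\sum_{i=1}^n\frac{\Theta_t(\Omega_i\xi,\xi')+\Theta_t(\xi,\Omega'_i\xi')}{t-z_i}.
\end{equation}
Both sides make sense on all of $(E\otimes U)\otimes\Lambda^{m\delta-1}(E\otimes U^n)$, so it suffices to check this on a monomial. There $\Theta_t$ takes the value
$$\Delta=\big(x_0\otimes y_0(t)\big)\wedge\bigwedge_{j\ge1}\big(x_j\otimes y_j(t_j)\big),\qquad t_j\in\{z_1,\dots,z_n\}.$$
Let $[\alpha,\beta]_j$ denote this product with factors $0$ and $j$ replaced by $\alpha$ and $\beta$.

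The quotient $(s^d-t^d)/(s-t)$ is a combination of $1,s,\dots,s^{d-1}$. So for each $Y\in\operatorname{End}U$ there is a strictly triangular operator $L_Y$ on $F$ such that, for all $y$ and $s$,
$$L_Y\,y(s)=\frac{(Yy)(s)-(Yy)(t)}{s-t},$$
the right side being a derivative when $s=t$. For $X\in\operatorname{End}E$, the operator $X\otimes L_Y$ has trace zero, so as a derivation it kills the top exterior power of $E\otimes F$. Apply $e_{pq}\otimes L_1$ to $\Delta$ with $x_0$ replaced by $e_{qp}x_0$. Likewise, apply $1\otimes L_{e_{pq}}$ to $\Delta$ with $y_0$ replaced by $e_{qp}y_0$. Summing over $p$ and $q$ gives, respectively,
\begin{align*}
m\,\frac{d\Delta}{dt}&=\sum_j\frac{[x_j\otimes y_0(t),\,x_0\otimes y_j(t_j)]_j-[x_j\otimes y_0(t),\,x_0\otimes y_j(t)]_j}{t-t_j},\\
\ell\,\frac{d\Delta}{dt}&=\sum_j\frac{[x_0\otimes y_j(t),\,x_j\otimes y_0(t_j)]_j-[x_0\otimes y_j(t),\,x_j\otimes y_0(t)]_j}{t-t_j}.
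\end{align*}
When these are added, the subtracted terms cancel by antisymmetry. What remains is \eqref{KZ}.

\subsubsection{Step IV: Adding a box}
Empty diagrams affect neither $N$ nor $R$, and nor does reordering. We use descending induction on the number of nonempty diagrams, starting from Step II. It suffices to show that if $N=R$ for $(\square,\kappa_1,\dots,\kappa_n)$, then $N=R$ for every tuple $(\kappa^+,\kappa_2,\dots,\kappa_n)$ in \eqref{pieri} such that $\kappa^+$ fits in the $m\times\ell$ rectangle. Fix a general $z$, and put $s=t-z_1$.

The operator $\Omega_1$ acts on each irreducible summand of $E\otimes V_{\kappa_1}$ by the content (column minus row) of the added box, and similarly for $\Omega_1'$. Their eigenvalues $\gamma$ and $\gamma'$ therefore satisfy
$$-m<\gamma\le\ell,\qquad-\ell<\gamma'\le m.$$
In particular, no two eigenvalues of $\Omega_1/(m+\ell)$ differ by a nonzero integer. By the method of Frobenius \cite[Chapter 4, Theorem 4.1]{CL}, the system
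$$(m+\ell)\frac{d\xi}{dt}=-\sum_i\frac{\Omega_i\xi}{t-z_i}$$
then has a fundamental solution $G(s)s^{-\Omega_1/(m+\ell)}$, with $G$ holomorphic near $0$ and $G(0)=1$. Define $G'$ in the same way from the $\Omega_i'$. By \eqref{KZ}, $\Theta_t$ is constant on a pair of solutions. So for eigenvectors $\xi$, $\xi'$ with eigenvalues $\gamma$, $\gamma'$,
$$\Theta_t(G\xi,G'\xi')=\text{const}\cdot s^{(\gamma+\gamma')/(m+\ell)}.$$
The left side is holomorphic at $s=0$, so it is zero unless $\gamma+\gamma'=0$ or $(\gamma,\gamma')=(\ell,m)$. Hence, for all $\xi$ and $\xi'$,
\begin{equation}\label{split}
\Theta_t(G\xi,G'\xi')=\Theta_{z_1}(\xi,\xi')+sB(\xi,\xi'),
\end{equation}
where $\Theta_{z_1}$ pairs only eigenspaces with $\gamma+\gamma'=0$, and the constant form $B$ pairs only those with $(\gamma,\gamma')=(\ell,m)$. We bound the ranks of these two forms.

The form $\Theta_{z_1}$ factors through the multiplication map
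$$(E\otimes V_{\kappa_1})\otimes(U\otimes V_{\kappa_1^T})\to\Lambda(E\otimes U).$$
By \eqref{cauchy} and Schur's lemma, it is a direct sum of scalar multiples of the forms $\Theta_z$ for the tuples $(\kappa^+,\kappa_2,\dots,\kappa_n)$ with $\kappa^+$ in the rectangle. Its rank is at most the sum of the numbers $N$ for these tuples.

If $B\ne0$, then the eigenvalues $\gamma=\ell$ and $\gamma'=m$ both occur, so $\kappa_1^{(1)}=\ell$ and $\kappa_1^{(m)}\ge1$. Adding a box to the first row then gives a diagram $\kappa^\circ$ that occurs in \eqref{pieri} and does not fit in the rectangle. Let $\xi'$ have eigenvalue $m$. Then $\Theta_{z_1}(\,\cdot\,,\xi')=0$, because $\gamma>-m$. By \eqref{split} and Step I, the functional $B(G^{-1}\,\cdot\,,\xi')$ kills the images of $\sL(E)$ and of $T_{(t,z)}^{\ell+1}$ for small $s\ne0$. Let $s\to0$, and restrict to the eigenspace $\gamma=\ell$. This eigenspace is $W_{(\kappa^\circ,\kappa_2,\dots,\kappa_n)}$, and $T_{(z_1,z)}$ acts on it as $T_z$. We conclude that $\rk B\le R(\kappa^\circ,\kappa_2,\dots,\kappa_n)$.

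Taking ranks in \eqref{split} for general small $s$, we find
$$N(\square,\kappa_1,\dots,\kappa_n)\le\sum_{\kappa^+\subseteq m\times\ell}N(\kappa^+,\kappa_2,\dots,\kappa_n)+\sum_{\kappa^+\not\subseteq m\times\ell}R(\kappa^+,\kappa_2,\dots,\kappa_n),$$
with $\kappa^+$ as in \eqref{pieri}. By the inductive hypothesis and \eqref{pieri}, the left side is the sum of all the $R(\kappa^+,\kappa_2,\dots,\kappa_n)$. Since $N\le R$, we must have $N=R$ for every term of the first sum. \qed

\begin{thebibliography}{CGH+21}

\bibitem[Bea96]{Beau} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem[Bel04]{Inv} P. Belkale, \emph{Invariant theory of $\GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004), no.~69, 3709--3721.

\bibitem[Bel08]{Horn} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. \textbf{21} (2008), 365--408.

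\bibitem[BGM15]{BGMA} P. Belkale, A. Gibney, and S. Mukhopadhyay, \emph{Vanishing and identities of conformal blocks divisors}, Algebr. Geom. \textbf{2} (2015), 62--90.

\bibitem[BGM16]{BGM} P. Belkale, A. Gibney, and S. Mukhopadhyay, \emph{Nonvanishing of conformal blocks divisors on $\Mbar$}, Transform. Groups \textbf{21} (2016), 329--353. Numbering follows arXiv:1410.2459.

\bibitem[CGH+21]{CGH} L. Chen, A. Gibney, L. Heller, E. Kalashnikov, H. Larson, and W. Xu, \emph{On an equivalence of divisors on $\Mbar$ from Gromov--Witten theory and conformal blocks}, arXiv:2107.00174.

\bibitem[CL55]{CL} E. Coddington and N. Levinson, \emph{Theory of ordinary differential equations}, McGraw-Hill, 1955.

\bibitem[DW00]{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem[Fak12]{Fakh} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012), 145--176.

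\bibitem[FSV95]{FSV} B. Feigin, V. Schechtman, and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. II}, Comm. Math. Phys. \textbf{170} (1995), 219--247.

\bibitem[Gep91]{Gepner} D. Gepner, \emph{Fusion rings and geometry}, Comm. Math. Phys. \textbf{141} (1991), 381--411.

\bibitem[How95]{Howe} R. Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem[HTW05]{HTW} R. Howe, E.-C. Tan, and J. Willenbring, \emph{A basis for the $\GL_n$ tensor product algebra}, Adv. Math. \textbf{196} (2005), 531--564.

\bibitem[NT92]{NT} T. Nakanishi and A. Tsuchiya, \emph{Level-rank duality of WZW models in conformal field theory}, Comm. Math. Phys. \textbf{144} (1992), 351--372.

\bibitem[Oud08]{Oud} R. Oudompheng, \emph{Rank-level duality of conformal blocks of $\GL_n$ and $\SL_n$}, arXiv:0805.1738.

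\bibitem[Pau96]{Pauly} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. \textbf{84} (1996), 217--235.

\bibitem[RV09]{RV} R. Rim\'anyi and A. Varchenko, \emph{Conformal blocks in the tensor product of vector representations and localization formulas}, arXiv:0911.3253.

\bibitem[TUY89]{TUY} A. Tsuchiya, K. Ueno, and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.

\end{thebibliography}

\end{document}
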